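\documentclass[11pt,centertags]{amsart}
\usepackage{amssymb}
\usepackage{mathrsfs}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{main}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{remark*}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\mf}{\mathfrak}
\newcommand{\Lam}{\mathscr{L}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Ic}{\mathcal{I}}
\newcommand{\bs}{\backslash}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\Ad}{Ad}

\begin{document}

\title[Harmonic measures and the maximum principle]{Harmonic and Borel-invariant measures via the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Lam$ be a lamination of a compact space by quotients of a symmetric space $G/K$ of
noncompact type. Connell and Mart\'inez proved that the harmonic measures on $\Lam$ are in
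bijection with the measures on the associated $K$-bundle that are invariant under a minimal
parabolic (Borel) subgroup $B<G$. We give a short proof, which needs neither leafwise
diffusion nor a boundary representation of harmonic functions. Invariant lifts are obtained
by maximizing the integral of one test function over all harmonic measures and applying the
maximum principle on $G/K$. We also treat metrics that vary from leaf to leaf, and
transversely measurable laminations.
\end{abstract}
\maketitle

\section*{Introduction}

This note concerns a lamination $\Lam$ of a compact space $X$ whose leaves are locally
symmetric spaces $\Gamma_L\bs G/K$ of noncompact type. Over $X$ there is a principal
$K$-bundle $\pi:\hat X\to X$, carrying a lamination $\hat\Lam$ whose leaves $\Gamma_L\bs G$
are the orbits of a right action of $G$.

Two classes of finite measures are to be compared. A measure on $X$ is \emph{harmonic}, in
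the sense of Garnett \cite{Garnett}, if it annihilates the image of the leafwise Laplacian
$\Delta_\Lam$. On $\hat X$ one has the measures preserved by a fixed minimal parabolic
(Borel) subgroup $B=MAN$. Our purpose is to give a simple proof of the main theorem of
Connell and Mart\'inez \cite{CM}.

\begin{main}\label{thm:main}
The map $\lambda\mapsto\pi_*\lambda$ is a bijection from the $B$-invariant measures on
$\hat\Lam$ onto the harmonic measures on $\Lam$.
\end{main}

The difficulty lies in producing a $B$-invariant lift. We do not attempt to lift a given
harmonic measure directly. We fix a test function $f$, choose a harmonic probability measure
that maximizes the integral of $f$, and let $\nu$ be its $K$-invariant lift. The integral of
$f$ against the translate $\nu g$ is a harmonic function of $gK$ with a maximum at the base
point, so it is constant. By amenability, some $B$-invariant measure then gives $f$ the same
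maximal integral. Since $f$ was arbitrary, the Hahn--Banach theorem lifts all harmonic
measures at once.

\begin{remark*}[Earlier proofs]
The case of hyperbolic surfaces is due to Mart\'inez \cite{Martinez} and Bakhtin and
Mart\'inez \cite{BM}; see Alvarez \cite{Alvarez} for negatively curved leaves. The proof in
\cite{CM} disintegrates a harmonic measure in flow boxes, represents the densities on the
Martin boundary, and appeals to Brownian motion to pass to $G/B$.

A shorter route is available. By \cite{Garnett} a harmonic measure is invariant under the
leafwise heat flow, so its $K$-invariant lift is a stationary measure for $G$. One then
quotes Furstenberg's correspondence between stationary and $B$-invariant measures
\cite{F2}; see also \cite{NZ}, and \cite{Arosemena} for a recent use of that correspondence
together with harmonic measures. This route rests on the Poisson formula of \cite{F1}, and
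in particular on the theorem that a bounded harmonic function on $G/K$ has the mean value
property on $K$-orbits. The proof below requires none of these results. Its only input from
potential theory is the strong maximum principle.
\end{remark*}

\begin{remark*}[Sources of the argument]
Two steps are taken from Furstenberg \cite{F1}: the use of a $B$-fixed point in a compact
convex set, and the contraction of the flag manifold by a regular element of $A$. The second
gives uniqueness, in the way that a continuous function is recovered from its Poisson
integral (compare \cite{HK}). Combining commutativity with extremality goes back to Choquet
and Deny \cite{CD}, and appears for symmetric spaces in \cite{F1} and in the work of
Guivarc'h \cite{Guivarch}. Related fixed point arguments for Gelfand pairs are given by
Monod \cite{Monod1,Monod2}. The contribution here is the proof of
Proposition~\ref{prop:exist}, in which the maximum principle is applied to one maximizing
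measure and one test function at a time. We have not seen this argument elsewhere.
\end{remark*}

The proof also describes the inverse map. The $B$-invariant lift of a harmonic measure is
the limit of its $K$-invariant lift under a regular one-parameter subgroup of $A$
(Proposition~\ref{prop:unique}). An explicit construction is given in \cite[Section~4]{CM}
by means of sharp heat kernel estimates; the present one needs no estimates.

Section~\ref{sec:group} lists the facts about $G$ that we use, and Section~\ref{sec:lam}
sets up the notation for laminations and harmonic measures. Theorem~\ref{thm:main} is proved
in Section~\ref{sec:proof}. Section~\ref{sec:related} covers two variants mentioned in the
introduction of \cite{CM}: leaves whose curvature varies, and laminations that are only
transversely measurable.

\section{The group $G$, its Borel subgroup and the Casimir operator}\label{sec:group}

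Let $G$ be a semisimple Lie group of noncompact type, with finitely many components, whose
identity component has finite center. Let $K$ be a maximal compact subgroup, with Haar
probability measure $dk$, and let $\mf g=\mf k\oplus\mf p$ be the Cartan decomposition. Fix
a maximal abelian subspace $\mf a\subset\mf p$ and an open Weyl chamber $\mf a^+$. Put
$A=\exp\mf a$, and let $N$ and $N^-$ be the unipotent subgroups given by the positive and
the negative roots. Let $M$ be the stabilizer of $\mf a^+$ in $K$, and $B=MAN$. If $G$ is
connected, $M$ is the centralizer of $A$ in $K$. In general $M$ meets every component of
$G$, and this reduces the following textbook facts to the connected case (see
\cite[Chapters VI--VIII]{Knapp} and \cite[Section 4.1]{Zimmer}).

\begin{enumerate}[(G1)]
\item \emph{Iwasawa decomposition.} $G=ANK$. In particular $B$ is transitive on $G/K$.
\item \emph{Amenability.} $B$ is a compact extension of the solvable group $AN$. Hence every
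continuous affine action of $B$ on a nonempty compact convex subset of a locally convex
space has a fixed point.
\item \emph{The open Bruhat cell.} $BN^-$ has full Haar measure in $G$. This set is left
$AN$-invariant, and the Haar measure of $G=AN\cdot K$ is a product, so almost every $k\in K$
lies in $BN^-$.
\end{enumerate}

Fix a $G$-invariant metric on $G/K$, with Laplacian $\Delta$. On each irreducible factor the
metric is a positive multiple of the Killing form. It therefore extends from $\mf p$ to an
$\Ad(G)$-invariant form on $\mf g$ that is negative definite on $\mf k$. Take orthonormal
bases $(E_i)$ of $\mf p$ and $(Z_j)$ of $\mf k$. The Casimir element
\[
\Omega=\sum_i E_i^2-\sum_j Z_j^2
\]
is $\Ad(G)$-invariant, so as a left-invariant differential operator it commutes with right
translations. On functions on $G/K$ it equals $\Delta$, because the $Z_j$ annihilate such
functions and the curves $g\exp(tE_i)K$ are geodesics with orthonormal initial velocities.

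We also use the strong maximum principle \cite[Theorem 3.5]{GT}: a harmonic function on a
connected Riemannian manifold that attains its supremum is constant.

\section{Locally symmetric laminations}\label{sec:lam}

Let $\Lam$ be a continuous locally symmetric lamination of a compact space $X$, as in
\cite[Section~2]{CM}. Its plaques are open subsets of $G/K$, and the changes of chart are
isometries along the plaques. The statement of Theorem~\ref{thm:main} presupposes the bundle
$\hat X$ and its $G$-action, and we use only their defining properties. The space $\hat X$
is compact, the right action of $G$ is continuous, and $\pi$ is the quotient map by $K$. For
each $y\in\hat X$, the map $gK\mapsto\pi(yg)$ is a local isometry of $G/K$ onto the leaf
through $\pi(y)$.

Measures are finite, positive and Radon, and spaces of measures carry the weak-$*$ topology.
We write $\lambda(F)=\int F\,d\lambda$. Functions on $X$ are identified with $K$-invariant
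functions on $\hat X$, so that $\lambda(f)=(\pi_*\lambda)(f)$ for $f\in C(X)$. For
$F\in C(\hat X)$, $g\in G$ and a measure $\lambda$ on $\hat X$, put
\[
R_gF(y)=F(yg),\qquad \ol F=\int_K R_kF\,dk\in C(X),\qquad (\lambda g)(F)=\lambda(R_gF).
\]
Then $R_gR_{g'}=R_{gg'}$. By compactness $g\mapsto R_gF$ is norm continuous, so $G$ acts
continuously on the probability measures on $\hat X$. The \emph{$K$-invariant lift} of a
measure $\mu$ on $X$ is the measure $\nu$ on $\hat X$ given by $\nu(F)=\mu(\ol F)$.

Call $F$ \emph{smooth} if $g\mapsto R_gF$ is a $C^\infty$ map from $G$ to the Banach space
$C(\hat X)$. Smoothness is preserved by $R_g$, by $\Omega$ and by $F\mapsto\ol F$. The
smooth functions on $X$ are dense in $C(X)$: convolve with an approximate identity in
$C_c^\infty(G)$ and then average over $K$. For smooth $F$, Section~\ref{sec:group} gives
\begin{equation}\label{eq:casimir}
R_g\Omega F=\Omega R_gF
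\qquad\text{and}\qquad
\ol{\Omega F}=\Omega\ol F=\Delta_\Lam\ol F .
\end{equation}

\subsection{Harmonic measures}

Let $C^2(\Lam)$ be the space of functions on $X$ whose leafwise derivatives of order at most
two exist and are continuous on $X$. It contains the smooth functions. A measure $\mu$ on
$X$ is \emph{harmonic} if $\mu(\Delta_\Lam f)=0$ for all $f\in C^2(\Lam)$. Larger classes of
test functions give the same measures; see Remark~\ref{rem:test}.

The harmonic probability measures belong to the compact convex set
\[
\Hc=\{\mu\text{ a probability measure on }X:\ \mu(\Delta_\Lam u)=0
\text{ for all smooth }u\text{ on }X\}.
\]

A measure $\lambda$ on $\hat X$ and a function $f$ on $X$ determine a function on $G/K$,
\[
h_{\lambda,f}(gK)=\lambda(R_gf)=\int_{\hat X}f(yg)\,d\lambda(y).
\]
For $f\in C^2(\Lam)$, differentiation under the integral sign gives
\begin{equation}\label{eq:h}
\Delta h_{\lambda,f}(gK)=\lambda(R_g\Delta_\Lam f).
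\end{equation}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Since $\pi_*$ preserves total mass, it is enough to consider probability measures. We prove
in turn that a harmonic measure has a $B$-invariant lift, that the lift is unique, and that
every $B$-invariant measure projects to a harmonic one.

\subsection{The existence of an invariant lift}

Let $\Ic$ be the set of projections to $X$ of the $B$-invariant probability measures on
$\hat X$. It is compact and convex.

\begin{proposition}\label{prop:exist}
We have $\Hc\subset\Ic$.
\end{proposition}

\begin{proof}
Suppose that $\mu_0\in\Hc$ is not in $\Ic$. By the Hahn--Banach theorem and the density of
smooth functions, there is a smooth $f$ on $X$ such that
\begin{equation}\label{eq:sep}
\lambda(f)<\mu_0(f)\quad\text{for every $B$-invariant probability measure $\lambda$.}
\end{equation}
Choose $\mu\in\Hc$ maximizing $\mu(f)$, and let $\nu$ be its $K$-invariant lift. By
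\eqref{eq:casimir}, for every $g\in G$ and every smooth $u$ on $X$,
\begin{equation}\label{eq:key}
\nu(R_g\Delta_\Lam u)=\nu(\Omega R_gu)=\mu\bigl(\Delta_\Lam\ol{R_gu}\bigr)=0 .
\end{equation}

We read \eqref{eq:key} in two ways. With $g$ fixed, it says that $\pi_*(\nu g)\in\Hc$. By
the choice of $\mu$, the function $h=h_{\nu,f}$ therefore satisfies
\[
h(gK)=(\nu g)(f)\le\mu(f)=h(eK).
\]
With $u=f$ fixed, it says by \eqref{eq:h} that $h$ is harmonic on $G/K$. By the maximum
principle, $h$ is constant.

It follows that $\lambda(f)=\mu(f)$ for every $\lambda$ in the closed convex hull of the
orbit $\nu G$. This hull is compact and $G$-invariant, so by (G2) it contains a
$B$-invariant probability measure $\lambda$. Then $\lambda(f)=\mu(f)\ge\mu_0(f)$, which
contradicts \eqref{eq:sep}.
\end{proof}

\subsection{The uniqueness of the lift}

Fix $H\in\mf a^+$ and put $a_t=\exp(-tH)$. For every $n\in N^-$ we have $a_t^{-1}na_t\to e$
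as $t\to+\infty$.

\begin{proposition}\label{prop:unique}
Let $\lambda$ be a $B$-invariant measure on $\hat X$, and let $\nu$ be the $K$-invariant
lift of $\pi_*\lambda$. Then
\[
\lambda=\lim_{t\to+\infty}\nu a_t .
\]
In particular, $\pi_*\lambda$ determines $\lambda$.
\end{proposition}

\begin{proof}
For $F\in C(\hat X)$ we have
\[
(\nu a_t)(F)=\lambda\bigl(\ol{R_{a_t}F}\bigr)=\int_K\lambda(R_{ka_t}F)\,dk .
\]
By (G3), almost every $k$ has the form $bn$ with $b\in B$ and $n\in N^-$. Then
$ka_t=(ba_t)(a_t^{-1}na_t)$ with $ba_t\in B$, so
\[
\lambda(R_{ka_t}F)=\lambda(R_{a_t^{-1}na_t}F)\longrightarrow\lambda(F).
\]
The bounded convergence theorem finishes the proof.
\end{proof}

\subsection{The projection of a $B$-invariant measure}

\begin{proposition}\label{prop:proj}
If $\lambda$ is $B$-invariant, then $\pi_*\lambda$ is harmonic.
\end{proposition}

\begin{proof}
For $f\in C^2(\Lam)$ the function $h_{\lambda,f}$ on $G/K$ is $B$-invariant, hence constant
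by (G1). Now \eqref{eq:h} with $g=e$ gives $\lambda(\Delta_\Lam f)=0$.
\end{proof}

The three propositions together prove Theorem~\ref{thm:main}.

\section{Related results}\label{sec:related}

The proofs of Propositions~\ref{prop:exist} and~\ref{prop:unique} never refer to charts.
They are valid for any continuous right action of $G$ on a compact space $\hat X$, with
$X=\hat X/K$ and with $\Delta_\Lam$ defined on smooth functions by $\Omega$. We use this to
obtain the two variants announced in the introduction.

The Laplacians of the $G$-invariant metrics on $G/K$ span a finite-dimensional space. Choose
a basis $\Delta_1,\dots,\Delta_r$ consisting of such Laplacians. Let $U\subset\R^r$ be the
open cone of those $q$ for which $\sum_i q_i\Delta_i$ is again the Laplacian of an invariant
metric. To let the metric depend on the leaf is to take
\[
\Delta_\Lam=\sum_i c_i\Delta_i ,
\]
where $c=(c_1,\dots,c_r):X\to U$ is constant on leaves.

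\begin{theorem}\label{thm:ext}
Theorem~\ref{thm:main} holds for this operator in each of the following settings.
\begin{enumerate}[(a)]
\item The lamination is continuous, $X$ is compact, and $c$ is continuous.
\item The lamination is transversely measurable, meaning that $\hat X$ is a standard Borel
space, the action is Borel, and $c$ is Borel. Measures are finite Borel measures, and the
test functions are the leafwise $C^2$ Borel functions $f$ for which $f$ and $\Delta_\Lam f$
are bounded.
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{Projections are harmonic.} In either setting, let $\lambda$ be $B$-invariant and
$\mu=\pi_*\lambda$. By (G1), $\lambda(R_gu)=\mu(u)$ for every $g\in G$ and every
$\mu$-integrable Borel function $u$ on $X$. Let $f$ be Borel and leafwise $C^2$, with $f$
and $\Delta_\Lam f$ both $\mu$-integrable. We show that $\mu(\Delta_\Lam f)=0$. After
restricting $\lambda$ to the invariant sets $\{|c|\le n\}$ and letting $n\to\infty$, we may
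assume that $c$ is bounded.

Take $\phi\in C_c^\infty(G/K)$ of integral one for an invariant volume $dg$. Each $\Delta_i$
is symmetric with respect to this volume, so for every $y\in\hat X$,
\[
\int_{G/K}\phi(g)\,(\Delta_\Lam f)(yg)\,dg
=\sum_i\int_{G/K}\Delta_i\phi(g)\,(c_if)(yg)\,dg .
\]
Integrating in $y$ against $\lambda$ and applying Fubini's theorem, we obtain
\[
\mu(\Delta_\Lam f)=\sum_i\mu(c_if)\int_{G/K}\Delta_i\phi\,dg=0 .
\]

\emph{Lifts in case} (a). Proposition~\ref{prop:unique} does not involve the metric, so it
gives uniqueness. For existence, define the compact convex set $\Hc$ as before, using the
present operator $\Delta_\Lam$, and let $\mu$ be an extreme point of $\Hc$.

If $w:X\to[0,1]$ is continuous and constant on leaves, then
$w\Delta_\Lam u=\Delta_\Lam(wu)$ for smooth $u$. Hence $w\mu$ and $(1-w)\mu$ are multiples
of elements of $\Hc$, and extremality forces $w$ to be constant $\mu$-almost everywhere.
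Taking for $w$ affine functions of the $c_i$, we find that $c$ equals some $q\in U$ almost
everywhere. Proposition~\ref{prop:exist}, applied to the fixed metric $q$, now gives
$\mu\in\Ic$. The compact convex set $\Ic$ does not depend on the metric, so $\Hc\subset\Ic$
by the Krein--Milman theorem.

\emph{Lifts in case} (b). We use Varadarajan's theorem \cite[Theorem 3.2]{Varadarajan}: a
standard Borel $G$-space is isomorphic to an invariant Borel subset of a compact metric
space $Z$ on which $G$ acts continuously. Thus we may regard $\hat X$ as a subset of $Z$,
and Proposition~\ref{prop:unique} applied to $Z$ gives uniqueness.

For existence, let $\mu$ be harmonic. Its restriction to a Borel union of leaves is again
harmonic. Splitting $X$ into countably many such sets, we may assume that $c$ takes values
in a compact set $Q\subset U$. Embed $\hat X$ in $Z\times Q$ by $y\mapsto(y,c(y))$, with $G$
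acting trivially on $Q$. On $Z\times Q$ the function $c$ is the second coordinate, hence
continuous, and the smooth $K$-invariant functions restrict to test functions on $X$. The
argument for (a) therefore gives a $B$-invariant measure $\lambda$ on $Z\times Q$ that lifts
$\mu$. The image of $\hat X$ is a $K$-invariant Borel set whose projection has full
$\mu$-measure, so $\lambda$ is carried by it.
\end{proof}

\begin{remark}\label{rem:test}
Lifting a measure requires only smooth test functions. On the other hand, the first part of
the proof shows that the projection $\mu$ of a $B$-invariant measure annihilates
$\Delta_\Lam f$ for every leafwise $C^2$ Borel function $f$ with
$f,\Delta_\Lam f\in L^1(\mu)$. All classes of test functions between these two therefore
define the same harmonic measures.
\end{remark}

\end{document}
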